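\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\aA}{{\cal A}}
\newcommand{\BB}{{\cal B}}
\newcommand{\EE}{{\cal E}}
\newcommand{\RR}{{\cal R}}
\newcommand{\UU}{{\cal U}}
\newcommand{\ZZ}{{\cal Z}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{\,{\textup d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

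\begin{document}
\title{Ergodicity of the Schr\"odinger equation with one random amplitude: convergence to white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} We determine the large time behavior of the Schr\"odinger equation with potential $V(x)+\beta(t)Q(x)$, where $\beta$ is a scalar white noise, in a cube or on a torus of any dimension $d$. For every normalized initial state, the solution multiplied by $t^{d/4}$ converges in law to an explicit multiple of the complex spatial white noise. Orthogonal initial states become independent. The smooth potential $V$ is arbitrary and there is no small parameter. The hypothesis on $Q$ is generic, and it is also necessary when $V=0$. As applications, we show that the solution becomes a Gaussian random wave at the scale $t^{-1/2}$, and we find the exact asymptotics of its Sobolev norms.}

\tableofcontents

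\section{Introduction}

This paper is about the large time behavior of the solutions of
\begin{align}
i\dot z&=-\Delta z+V(x)z+\beta(t)Q(x)z,\quad x\in D,\label{E:eq}\\
z(0,x)&=z_0(x).\label{E:ic}
\end{align}
Here $D$ is either the cube $(0,\pi)^d$ with the Dirichlet boundary condition or the torus $\T^d=\R^d/2\pi\Z^d$, $d\ge1$. The functions $V,Q\in C^\infty(\overline D,\R)$ are fixed, and $\beta=\dot w$ is the derivative of one real Brownian motion. The product is taken in the Stratonovich sense, so (\ref{E:eq}) defines a Markov process on the unit sphere $S$ of $L^2(D)$.

We begin with earlier work. Nersesyan \cite{N1} proved approximate controllability of (\ref{E:eq}) for generic $V$ and $Q$. He deduced that, for a non-degenerate random amplitude, almost every trajectory is unbounded in every Sobolev space of positive order. That paper leaves two questions open: the rate of growth, and the ergodicity of the dynamics. For finite-dimensional approximations the second question is answered by the exponential mixing theorem of \cite{N2}; there the equilibrium is the uniform measure on the sphere. The control theory of the equation has advanced considerably since then (see, e.g., \cite{BP,N3}), but controllability only describes the support of the law of a solution. Growth rates for particular random potentials on the circle were obtained by Bourgain \cite{B} and, for weak Markovian forcing, by Erdo\u gan, Killip and Schlag \cite{EKS}; see \cite{HSS} for recent work and more references.

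Gaussian limits have been established for other random Schr\"odinger equations. In $\R^d$, with a noise which is stationary and decorrelating in space, they were obtained in weak coupling regimes by Gu and Komorowski \cite{GK} and by Bal and Nair \cite{BN}; see also the fourth moment analysis of Garnier and S\o lna \cite{GS} and the study of Gaussian steady states in \cite{FPS}. Ingremeau and Rivera \cite{IR} and Ingremeau and Vogel \cite{IV} derived Gaussian random waves in a semiclassical limit from the chaoticity of the classical flow. Equation (\ref{E:eq}) has no small parameter, no spatial decorrelation and no chaotic geodesic flow. We do not know of an earlier limit theorem for the law of its rescaled solutions, even for $d=1$.

Our main result, Theorem \ref{T:main}, answers the ergodicity question for (\ref{E:eq}). Suppose that $Q$ has no symmetry and that its variables do not separate (Condition \ref{C:Q}). Then, for any $V$ and any $z_0\in S$,
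$$
t^{d/4}z(t)\longrightarrow\sqrt\varkappa\,\zeta\quad\text{in law as }t\to\infty,
$$
where $\zeta$ is the complex white noise on $D$ and $\varkappa>0$ is an explicit constant determined by $Q$. Thus there is no stationary measure on $S$, but the process forgets its initial state and has a unique equilibrium after rescaling. In particular, the direction of any finite-dimensional projection of $z(t)$ becomes uniformly distributed. The simplest case covered is a particle in an interval under a random uniform field, $Q(x)=x$.

Here is an outline of the proof. The moments of $z(t)$ solve closed linear equations \cite{DP}. These are ultrahyperbolic Schr\"odinger equations on a torus, with a damping that vanishes on a hypersurface. The main step is to classify the functions which are only weakly damped: they are close to sums indexed by the pairings in Wick's formula (Proposition \ref{P:rig}). Control theory enters here, through the observability theorem of Anantharaman and Maci\`a \cite{AM}, which we use to exclude resonant frequencies. The classification gives a substitute for Nash's inequality \cite{Nash}, and hence the sharp decay rate of all moments. (The comparison of a weakly dissipating evolution with the unitary one is in the spirit of \cite{CKRZ}.) Next we show that the distribution of momentum obeys a heat equation in which $V$ does not appear. The moments are then computed by matching the forward and the backward evolutions at an intermediate time.

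In Section \ref{S:app} we give two applications. A typical realization of $z(t)$ looks like a Gaussian random wave at the scale $t^{-1/2}$, and $t^{-s}\|z(t)\|_s^2$ converges in mean to an explicit deterministic constant.

The setting differs from that of \cite{N1} in two respects. Our amplitude is white, whereas there it has locally square integrable paths. Also, for $d\ge2$ we treat only the cube (the domain used in \cite{N1} for multidimensional genericity) and the torus. Colored amplitudes, general domains and the speed of convergence are not addressed.

\bigskip
\noindent\textbf{Notation}

\medskip\noindent
Tori and $D$ carry the normalized Lebesgue measure. We write $\lag\cdot,\cdot\rag$ for the $L^2$ scalar product, linear in the first argument, and $\|\cdot\|$ for the norm. An integral operator is identified with its kernel, so $\|\cdot\|$ is also the Hilbert--Schmidt norm. The trace and operator norms are $\|\cdot\|_\tr$ and $\|\cdot\|_\op$. For $u\in\T^n$, $|u|$ is the distance to $0$. We set $e_k(x)=e^{ik\cdot x}$, $\hat f(k)=\lag f,e_k\rag$, and $\hat\rho(k,l)=\lag\rho e_l,e_k\rag$ for an operator $\rho$. For a function $a$ on $\R^n$ and $h>0$, $a^h$ is the Fourier multiplier $e_k\mapsto a(hk)e_k$. For an isometry $g$ of $\T^n$, $T_gf=f\circ g^{-1}$. Positive constants are denoted by $c,C$.

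\section{Preliminaries}

Let $G$ be the group of the $2^d$ maps $x\mapsto(\pm x_1,\dots,\pm x_d)$ if $D$ is the cube, and the trivial group if $D=\T^d$. We extend $V$ and $Q$ to $G$-invariant functions on $\T^d$. They are Lipschitz, and smooth on an open set of full measure. Odd extension identifies $L^2(D)$ with the range of the orthogonal projection
$$
P_D=|G|^{-1}\sum_{g\in G}(\det g)\,T_g
$$
in $L^2(\T^d)$, and (\ref{E:eq}) becomes the restriction to this range of the same equation on $\T^d$. We put $\|z\|_s^2=\sum_k(1+|k|^2)^s|\hat z(k)|^2$ and let $H^s$ be the space of distributions $z=P_Dz$ with $\|z\|_s<\infty$. For the cube, $H^1=H_0^1(D)$.

The following facts are standard consequences of the fixed point construction and It\^o's formula (e.g., see \cite{DZ}).

\begin{lemma}\label{L:wp}
Let $V,Q$ be real Lipschitz functions on $\T^n$. For any $z_0\in L^2(\T^n)$ the It\^o equation
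$$
{\rm d}z=\big(i\Delta-iV-\tfrac12Q^2\big)z\dd t-iQz\dd w
$$
has a unique mild solution $\UU_tz_0$ issued from $z_0$. It is linear in $z_0$, and $\lag\UU_tz_0,\UU_tz_0'\rag=\lag z_0,z_0'\rag$ almost surely. If $z_0\in H^1(\T^n)$ and $\mathfrak q(z)=\|\nabla z\|^2+\lag Vz,z\rag$, then
\begin{equation}\label{E:en}
\E\,\mathfrak q(\UU_tz_0)=\mathfrak q(z_0)+\int_0^t\E\,\big\||\nabla Q|\,\UU_\tau z_0\big\|^2\dd\tau.
\end{equation}
\end{lemma}

By (\ref{E:en}) and density, for any $z\in L^2$, $s>0$ and bounded Lipschitz function $a$,
\begin{equation}\label{E:tight}
\limsup_{h\to0}\E\,\|(a^h-a(0))\,\UU_{s/h^2}z\|^2\le Cs\,\Lip(a)^2\|z\|^2.
\end{equation}

We now introduce the moment equations. For $x=(x^1,\dots,x^p)\in\T^{dp}$, set
$$
V_p(x)=\sum_jV(x^j),\qquad Q_p(x)=\sum_jQ(x^j),\qquad H_p=-\Delta+V_p.
$$
For $p=0$ the torus is a point and these objects are zero. Fix $(p,p')\ne(0,0)$ and put $n=dp$, $n'=dp'$. By a \emph{kernel} we mean an element $\rho(x,y)=\sum\hat\rho(k,l)e^{ik\cdot x-il\cdot y}$ of $L^2(\T^n\times\T^{n'})$. Let
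$$
F(x,y)=Q_p(x)-Q_{p'}(y),\quad \RR_\tau\rho=e^{-i\tau H_p}\rho\,e^{i\tau H_{p'}},\quad
\EE(\rho)=\int_0^1\|F\,\RR_\tau\rho\|^2\dd\tau,
$$
where $F$ acts on kernels by pointwise multiplication. Let $\Phi_t$ be the semigroup of the equation
\begin{equation}\label{E:mom}
\dot\rho=-i(H_p\rho-\rho H_{p'})-\tfrac12F^2\rho.
\end{equation}
By It\^o's formula, $\Phi_t(Z\otimes\overline{Z'})=\E\,Z(t)\otimes\overline{Z'(t)}$, where $Z(t)$ and $Z'(t)$ are the solutions given by Lemma \ref{L:wp} for $(V_p,Q_p)$ and $(V_{p'},Q_{p'})$. If $Z=z_1\otimes\dots\otimes z_p$, then $Z(t)=\UU_tz_1\otimes\dots\otimes\UU_tz_p$. The singular value decomposition shows that $\Phi_t$ does not increase the trace norm. The adjoint semigroup is $\Phi_t^*\rho=\overline{\Phi_t\bar\rho}$, so every estimate for $\Phi_t$ also holds for $\Phi_t^*$. By duality, $\Phi_t$ does not increase the operator norm.

We have $\frac{\rm d}{{\rm d}t}\|\Phi_t\rho\|^2=-\|F\Phi_t\rho\|^2$, and Duhamel's formula gives $\|\Phi_\tau\rho-\RR_\tau\rho\|\le C\int_0^\tau\|F\Phi_s\rho\|\dd s$. Therefore
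\begin{gather}
\EE(\rho)\le C\int_0^1\|F\Phi_\tau\rho\|^2\dd\tau=C(\|\rho\|^2-\|\Phi_1\rho\|^2),\label{E:d1}\\
\int_t^\infty\big(\|F\Phi_\tau\rho\|^2+\EE(\Phi_\tau\rho)\big)\dd\tau\le C\|\Phi_t\rho\|^2.\label{E:d2}
\end{gather}

Finally, we need the following case of Theorem 4 in \cite{AM}.

\begin{lemma}\label{L:obs}
Let $n\ge1$ and $V\in C(\T^n,\R)$, and let $O\subset\T^n$ be a non-empty open set. There is $C>0$ such that
$$
\|f\|^2\le C\int_0^1\|e^{-i\tau(-\Delta+V)}f\|_{L^2(O)}^2\dd\tau\quad\text{for all }f\in L^2(\T^n).
$$
\end{lemma}

\section{Ergodicity of the Schr\"odinger equation}

\subsection{Convergence result}

Our hypothesis concerns the extension of $Q$ to $\T^d$.

\begin{condition}\label{C:Q}
The function $Q$ has the following properties.
\begin{enumerate}
\item[(i)] Every isometry $g$ of $\T^d$ with $Q\circ g=Q$ belongs to $G$.
\item[(ii)] The coordinates cannot be split into two non-empty groups $x',x''$ so that $Q(x)=Q'(x')+Q''(x'')$.
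\end{enumerate}
\end{condition}

Property (ii) is void for $d=1$. By (i), no non-zero translation preserves $Q$, so the matrix
$$
\Sigma=\int_{\T^d}\nabla Q\otimes\nabla Q\dd x
$$
is positive definite. Let $\gamma_s$ be the density of the centered Gaussian law on $\R^d$ with covariance $s\Sigma$, and let
$$
\varkappa=|G|\,\gamma_1(0)=|G|\,(2\pi)^{-d/2}(\det\Sigma)^{-1/2}.
$$
The complex white noise on $D$ is $\zeta=\sum_j\xi_j\psi_j$, where $\{\psi_j\}$ is an orthonormal basis of $L^2(D)$ and the $\xi_j$ are independent circular complex Gaussian variables with $\E|\xi_j|^2=1$. It belongs to $H^{-s}$ for $s>d/2$.

\begin{theorem}\label{T:main}
Let $V,Q\in C^\infty(\overline D,\R)$ and assume Condition \ref{C:Q}. Then for any orthonormal $z_1,\dots,z_N\in L^2(D)$ and any $s>d/2$,
$$
t^{d/4}(\UU_tz_1,\dots,\UU_tz_N)\longrightarrow\sqrt\varkappa\,(\zeta_1,\dots,\zeta_N)\quad\text{in law in $(H^{-s})^N$}
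$$
as $t\to\infty$, where $\zeta_1,\dots,\zeta_N$ are independent complex white noises. Moreover, any finite family of variables $t^{d/4}\lag\UU_tz_j,\phi\rag$ with $\phi\in L^2(D)$ converges in law, and with all its moments, to the corresponding family $\sqrt\varkappa\,\lag\zeta_j,\phi\rag$.
\end{theorem}

We first record what this says about the process on the sphere.

\begin{corollary}
Under Condition \ref{C:Q}, equation (\ref{E:eq}) has no stationary probability measure on $S$. If $z_0\in S$ and $P$ is the orthogonal projection onto a finite-dimensional subspace $E\neq\{0\}$ of $L^2(D)$, then the law of $P\UU_tz_0/\|P\UU_tz_0\|$ converges weakly to the uniform measure on the unit sphere of $E$.
\end{corollary}

\begin{proof}
The vector $t^{d/4}P\UU_tz_0$ converges in law to an isotropic Gaussian vector in $E$. This gives the second assertion (the ratio may be defined arbitrarily when $P\UU_tz_0=0$). If $\mu$ is stationary, then $\int|\lag z,\phi\rag|^2\mu({\rm d}z)=\int\E|\lag\UU_tz,\phi\rag|^2\mu({\rm d}z)\to0$ for every $\phi$, which is impossible on $S$.
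\end{proof}

Theorem \ref{T:main} is proved in Subsection \ref{S:proof}. Condition \ref{C:Q} is assumed up to the end of that subsection. Constants may depend on $p,p',V$ and $Q$.

\subsection{Weakly damped kernels}

Let $\Gamma$ be the group of linear isometries of $\T^n=(\T^d)^p$ generated by $G^p$ and the permutations of the $p$ factors. Both $V_p$ and $Q_p$ are $\Gamma$-invariant.

\begin{lemma}\label{L:sym}
Every isometry of $\T^n$ preserving $Q_p$ belongs to $\Gamma$. Moreover,
\begin{equation}\label{E:W}
W(u):=\int_{\T^n}|Q_p(x+u)-Q_p(x)|^2\dd x\ge c|u|^2,\quad u\in\T^n.
\end{equation}
\end{lemma}

\begin{proof}
Join two indices $i,j\le n$ if $q_iq_j\ne0$ for some $q$ with $\hat Q_p(q)\ne0$. By (ii), the connected components of this graph are the $p$ blocks of $d$ coordinates. The linear part of an isometry preserving $Q_p$ is a signed permutation matrix preserving the support of $\hat Q_p$, so it permutes the blocks. Up to a permutation of the factors, the isometry is thus a product $(g_1,\dots,g_p)$ with $\sum_j(Q(g_jx^j)-Q(x^j))=0$. Each term is constant and has mean zero, so $g_j\in G$ by (i).

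In particular, $W(u)>0$ for $u\ne0$. As $Q_p\in H^1(\T^n)$, we also have $W(u)=u\cdot\Sigma_pu+o(|u|^2)$, where $\Sigma_p=\int\nabla Q_p\otimes\nabla Q_p=\Sigma\oplus\dots\oplus\Sigma$. This proves (\ref{E:W}).
\end{proof}

When $p=p'$, define for $g\in\Gamma$
$$
c_g[\rho](u)=\sum_{k\in\Z^n}\hat\rho(k,g^{-1}k)\,e^{ik\cdot u}.
$$
Then $c_g[\rho](x-gy)$ is the part of $\rho$ with frequencies $k=gl$, and
\begin{equation}\label{E:cg}
\|c_g[\rho]\|\le\|\rho\|,\qquad\sup|c_g[\rho]|\le\|\rho\|_\tr.
\end{equation}

\begin{proposition}\label{P:rig}
Let $\|\rho_j\|\le1$ and $\EE(\rho_j)\to0$. If $p\neq p'$, then $\|\rho_j\|\to0$. If $p=p'$, then
$$
\Big\|\rho_j-\sum_{g\in\Gamma}c_g[\rho_j](x-gy)\Big\|\to0\quad\text{and}\quad\big\||u|\,c_g[\rho_j]\big\|\to0\ \text{ for }g\in\Gamma.
$$
\end{proposition}

\begin{proof}
Call a set of frequencies $(k,l)$ \emph{negligible} if the sum of $|\hat\rho_j(k,l)|^2$ over it tends to zero. A \emph{slab} is a set $\{|m\cdot k|\le M\}$ or $\{|m\cdot l|\le M\}$, where $m$ is a non-zero integer vector.

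\medskip\noindent\textbf{Step 1.} \emph{Slabs are negligible.} Passing to adjoints if necessary, we consider a slab of the first kind. Since $m\cdot\Sigma_pm>0$, there is a smooth function $b\not\equiv0$, $0\le b\le1$, such that $Q_p$ is smooth and $m\cdot\nabla Q_p\neq0$ near its support. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\chi_M$ be the multiplier $e_k\mapsto\chi(m\cdot k/M)e_k$, and let $K=\chi_Mb$.

For a bounded function $f$ we have $\chi_Mf\chi_M=\sum_{|\nu|\le4M}\chi_Mf_\nu\chi_M$, where
$$
f_\nu(x)=\frac1{2\pi}\int_0^{2\pi}f(x+sm)e^{-i\nu s}\dd s.
$$
For $f=b^2e^{irQ_p}$, an integration by parts in $s$ shows that $\sup|f_\nu|\to0$ as $|r|\to\infty$. Hence $\|Ke^{irQ_p}K^*\|_\op\to0$. Given $N$, we can therefore choose $r>0$ so that the operators $K_\ell=Ke^{i\ell rQ_p}$, $1\le\ell\le N$, satisfy $\|K_\ell K_{\ell'}^*\|_\op\le1/N$ for $\ell\ne\ell'$. The block matrix $(K_\ell K_{\ell'}^*)$ then has norm at most $2$, so $\sum_\ell\|K_\ell\sigma\|^2\le2\|\sigma\|^2$ for any kernel $\sigma$. On the other hand,
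$$
\|K\sigma\|=\|K\sigma e^{i\ell rQ_{p'}}\|\le\|K_\ell\sigma\|+\ell r\|F\sigma\|.
$$
Thus $\|K\sigma\|\le\sqrt{2/N}\,\|\sigma\|+Nr\|F\sigma\|$. As $N$ is arbitrary,
\begin{equation}\label{E:K}
\int_0^1\|\chi_Mb\,\RR_\tau\rho_j\|^2\dd\tau\to0\quad\text{for every }M.
\end{equation}

Writing $\chi_M$ as a superposition of translations, we get $\|[\chi_M,f]\|_\op\le C\Lip(f)/M$. By Duhamel's formula, $\|[\chi_M,be^{-i\tau H_p}]\|_\op\le C/M$ for $0\le\tau\le1$. Applying Lemma \ref{L:obs} in the variable $x$, we obtain
$$
\|\chi_M\rho_j\|^2\le C\int_0^1\|be^{-i\tau H_p}\chi_M\rho_j\|^2\dd\tau\le C\int_0^1\|\chi_Mb\,\RR_\tau\rho_j\|^2\dd\tau+\frac C{M^2},
$$
with $C$ independent of $M$. By (\ref{E:K}), $\limsup_j\|\chi_M\rho_j\|\le C/M$. Since the slabs increase with $M$, all of them are negligible.

\medskip\noindent\textbf{Step 2.} \emph{Reduction to $V=0$.} Adding a constant to $V$ does not change $\EE$, so let $V$ have mean zero. Put $\Omega(\tau)=e^{i\tau H_p}e^{i\tau\Delta}$ and $I(\tau)=\int_0^\tau e^{-is\Delta}V_pe^{is\Delta}\dd s$. Then $\dot\Omega=i\Omega\dot I$, and an integration by parts gives
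$$
\sup_{0\le\tau\le1}\|(e^{-i\tau H_p}-e^{i\tau\Delta})\rho_j\|\le C\sup_{0\le\tau\le1}\|I(\tau)\rho_j\|.
$$
If $V_p$ is replaced by $e_q$ with $q\ne0$, then $I(\tau)e_k=e_{k+q}\int_0^\tau e^{is(2q\cdot k+|q|^2)}\dd s$, and $\sup_\tau\|I(\tau)\rho_j\|\to0$ by Step 1. Uniform approximation by trigonometric polynomials gives the same limit for $V_p$. The variable $y$ is treated in the same way. Hence $\EE(\rho_j)\to0$ also holds for the zero potential. In the rest of the proof $V=0$, so $\RR_\tau$ multiplies $\hat\rho(k,l)$ by $e^{-i\tau(|k|^2-|l|^2)}$.

\medskip\noindent\textbf{Step 3.} \emph{Damping along straight lines.} If $p=p'$, let $\BB$ be the set of $B\in GL(n,\Z)$ such that $Q_p(By+v_B)=Q_p(y)$ for some $v_B\in\T^n$ and all $y$. This set is finite, because $B^T\Sigma_pB=\Sigma_p$. If $p\ne p'$, let $\BB=\varnothing$. We say that $(k,l)\in\R^n\times\R^{n'}$ is \emph{$M$-generic} if
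$$
|m\cdot k|>M,\qquad|m'\cdot l|>M,\qquad|k-Bl|>M
$$
for all non-zero integer vectors $m,m'$ of length at most $M$ and all $B\in\BB$. We claim that there are $M_0,c_0>0$ such that
\begin{equation}\label{E:gcc}
\int_0^1F^2(x+\tau k,y+\tau l)\dd\tau\ge c_0\quad\text{for all $x,y$ and all $M_0$-generic $(k,l)$}.
\end{equation}

Otherwise there are $j$-generic pairs $(k_j,l_j)$ and points $(x_j,y_j)$ for which the integral tends to zero. Pass to a subsequence along which, for each $(m,m')\in\Z^{n+n'}$, the quantity $|m\cdot k_j+m'\cdot l_j|$ either is bounded or tends to infinity. The vectors $(m,m')$ of the first kind form a subgroup $\Lambda$. We may also assume that the images of the Lebesgue measure on $[0,1]$ under $\tau\mapsto(x_j+\tau k_j,y_j+\tau l_j)$ converge to a probability measure. Its Fourier coefficients vanish outside $\Lambda$, so it is invariant under the annihilator $\mathbb S\subset\T^{n+n'}$ of $\Lambda$. As $F$ vanishes on its support, $F$ vanishes on a coset of $\mathbb S$.

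By genericity, $\Lambda$ contains no non-zero vector of the form $(m,0)$ or $(0,m')$. Hence $\mathbb S$ projects onto both $\T^n$ and $\T^{n'}$. Let $(v,0)\in\mathbb S$. For any $x$ there is $y$ with $(x,y)$ in the coset, and then $Q_p(x+v)=Q_{p'}(y)=Q_p(x)$. So $v=0$ by Lemma \ref{L:sym}. The same applies to elements $(0,v)$. Thus $\mathbb S=\{(By,y)\}$ is the graph of an isomorphism of tori. It follows that $p=p'$ and $B\in\BB$. But then $(m,-B^Tm)\in\Lambda$ for every $m$, so $k_j-Bl_j$ is bounded. This contradiction proves (\ref{E:gcc}).

\medskip\noindent\textbf{Step 4.} \emph{Generic frequencies.} Let $\delta_M$ be the upper limit, as $j\to\infty$, of the norm of the part of $\rho_j$ with $M$-generic frequencies. We show that $\delta_M\to0$ as $M\to\infty$.

For an integer $R\ge1$ and $\xi\in\Z^{n+n'}$, let $\psi_\xi$ be $R^{-(n+n')/2}$ times the projection onto the frequencies in the box $\xi+\{0,\dots,R-1\}^{n+n'}$. Then $\sum_\xi\psi_\xi^2=1$, and $\sum_\xi\psi_\xi F^2\psi_\xi$ is the multiplication by the $R$-th Fej\'er mean of $F^2$. Consequently,
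\begin{equation}\label{E:fej}
\sum_\xi\|F\psi_\xi\sigma\|^2\le\|F\sigma\|^2+\e_R\|\sigma\|^2,\qquad\e_R\to0\text{ as }R\to\infty.
\end{equation}
On the range of $\psi_\xi$, the operator $\RR_\tau$ equals, up to a constant phase, the translation by $2\tau\xi$ plus an operator of norm $O(\tau R^2)$. Let $\theta=R^{-3}$ with $R$ large. If $2\theta\xi$ is $M_0$-generic, then (\ref{E:gcc}) gives
$$
\frac1\theta\int_0^\theta\|F\psi_\xi\RR_\tau\rho_j\|^2\dd\tau\ge\frac{c_0}2\|\psi_\xi\rho_j\|^2.
$$
When $M$ is large in terms of $R$, this applies to every box containing an $M$-generic point. We sum over these boxes, use (\ref{E:fej}), and let $j\to\infty$. The result is $c_0\delta_M^2\le2\e_R$, as required.

If $p\ne p'$, the frequencies which are not $M$-generic lie in finitely many slabs, and the proof is finished. From now on $p=p'$.

\medskip\noindent\textbf{Step 5.} \emph{The remaining frequencies.} For $B\in\BB$ and $r\in\Z^n$, let $\rho_j^{B,r}$ be the part of $\rho_j$ with $k=Bl+r$. Let $\rho_j^B=\sum_{|r|\le M}\rho_j^{B,r}$. For $B\ne B'$, a set on which $(B-B')l$ is bounded lies in a slab. Hence
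$$
\limsup_j\Big\|\rho_j-\sum_B\rho_j^B\Big\|\le\delta_M,\qquad\limsup_j\EE\Big(\sum_B\rho_j^B\Big)\le C\delta_M^2.
$$
To compute the last quantity, approximate $F^2$ uniformly by trigonometric polynomials, and consider the contribution of a mode $e^{iq\cdot x-iq'\cdot y}$ to
$$
\int_0^1\lag F^2\RR_\tau\rho_j^{B,r},\RR_\tau\rho_j^{B',r'}\rag\dd\tau.
$$
If $B\ne B'$, only frequencies in a slab contribute. If $B=B'$, the term with frequency $(Bl+r,l)$ oscillates in $\tau$ at the rate $2(B^Tq-q')\cdot l+O(1)$. By Step 1, the contribution therefore tends to zero unless $B=B'$ and $q'=B^Tq$. Keeping only these modes replaces $F^2$ by
$$
\int_{\T^n}F^2(x+Bv,y+v)\dd v=W(x-By-v_B).
$$
In view of (\ref{E:W}), we conclude that
$$
\limsup_j\int_0^1\big\||x-By-v_B|\,\RR_\tau\rho_j^B\big\|^2\dd\tau\le C\delta_M^2.
$$

For $q\in\Z^n$ let $E_q=e^{iq\cdot(x-By-v_B)}$, so that $|E_q-1|\le|q|\,|x-By-v_B|$. Multiplication by $E_q$ changes the value $r$ of $k-Bl$ into $r'=r+(1-BB^T)q$. Take the part of $(E_q-1)\RR_\tau\rho_j^B$ with $k-Bl=r'$ and let $M\to\infty$. We get
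\begin{equation}\label{E:shift}
\int_0^1\|E_q\RR_\tau\rho_j^{B,r}-\RR_\tau\rho_j^{B,r'}\|^2\dd\tau\to0\quad\text{for all }q,r\in\Z^n.
\end{equation}

Suppose that $B$ is not orthogonal. Then $r'$ takes infinitely many values as $q$ varies, and $\|\rho_j^{B,r}\|-\|\rho_j^{B,r'}\|\to0$ for each of them. Since $\sum_{r'}\|\rho_j^{B,r'}\|^2\le1$, this forces $\|\rho_j^{B,r}\|\to0$.

Suppose that $B$ is orthogonal. Then $B\in\Gamma$ and $v_B=0$ by Lemma \ref{L:sym}, and (\ref{E:shift}) becomes
$$
\int_0^1\|e^{2i\tau q\cdot r}E_q\rho_j^{B,r}-\rho_j^{B,r}\|^2\dd\tau\to0.
$$
For $q=r\ne0$, the integral is at least $2\big(1-\big|\int_0^1e^{2i\tau|r|^2}\dd\tau\big|\big)\|\rho_j^{B,r}\|^2$, so again $\|\rho_j^{B,r}\|\to0$. Only the parts $\rho_j^{g,0}=c_g[\rho_j](x-gy)$ with $g\in\Gamma$ are left, which proves the first limit. For them, (\ref{E:shift}) says that $\|(e^{iq\cdot u}-1)c_g[\rho_j]\|\to0$ for every $q$, which proves the second.
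\end{proof}

\subsection{Decay of moments}

For $p=p'$ and $\delta>0$, set
$$
\Pi_\delta\rho(x,y)=\sum_{g\in\Gamma}\big(c_g[\rho]\,{\bf 1}_{|u|\le\delta}\big)(x-gy).
$$
The terms of this sum are almost disjointly supported. Indeed, if $g\ne g'$ and $f,f'$ are supported in $\{|u|\le\delta\}$, then
\begin{equation}\label{E:over}
\iint|f(x-gy)f'(x-g'y)|\dd x\dd y\le C\delta\,\|f\|\,\|f'\|,
\end{equation}
since the integrand vanishes unless $|(g-g')y|\le2\delta$, and these $y$ form a set of measure $O(\delta)$.

\begin{lemma}\label{L:nash}
Let $p=p'$. There is $C>0$ and, for each $\e>0$, there is $C_\e>0$ such that, for all kernels $\rho$ and all $\delta>0$,
$$
\|\rho-\Pi_\delta\rho\|\le C\delta^{-1}\|F\rho\|+\e\|\rho\|+C_\e\,\EE(\rho)^{1/2}.
$$
\end{lemma}

\begin{proof}
The left-hand side is at most $(1+|\Gamma|)\|\rho\|$. Arguing by contradiction, we see that it is enough to prove
\begin{equation}\label{E:seq}
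\|\rho_j-\Pi_{\delta_j}\rho_j\|\le C\delta_j^{-1}\|F\rho_j\|+o(1)
\end{equation}
with a fixed $C$, whenever $\|\rho_j\|=1$, $\EE(\rho_j)\to0$ and $\delta_j>0$.

Let $\rho_{j,g}=c_g[\rho_j](x-gy)$ and $\vartheta_j=\min(1,|F|/\delta_j)$. The second limit in Proposition \ref{P:rig} and (\ref{E:over}) show that $\iint|\rho_{j,g}\rho_{j,g'}|\to0$ for $g\ne g'$. Together with the first limit, this yields
$$
\sum_g\|\vartheta_j\rho_{j,g}\|^2=\|\vartheta_j\rho_j\|^2+o(1)\le\delta_j^{-2}\|F\rho_j\|^2+o(1).
$$
At $x=gy+u$ we have $F=Q_p(gy+u)-Q_p(gy)$ and $|F|\le C|u|$. If $|u|>\delta_j$, then $\vartheta_j^2\ge cF^2/|u|^2$ at this point, and (\ref{E:W}) gives $\int\vartheta_j^2(gy+u,y)\dd y\ge c$. Thus
$$
\int_{|u|>\delta_j}|c_g[\rho_j]|^2\dd u\le C\|\vartheta_j\rho_{j,g}\|^2,
$$
and (\ref{E:seq}) follows.
\end{proof}

\begin{proposition}\label{P:dec}
If $p\ne p'$, then $\|\Phi_t\rho\|\le Ce^{-ct}\|\rho\|$. If $p=p'$, then
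$$
\|\Phi_t\rho\|\le Ct^{-n/4}\|\rho\|_\tr,\qquad\|\Phi_t\rho\|_\op\le Ct^{-n/2}\|\rho\|_\tr,\qquad t>0.
$$
\end{proposition}

\begin{proof}
For $p\ne p'$, Proposition \ref{P:rig} means that $\|\rho\|^2\le C\EE(\rho)$. By (\ref{E:d1}), $\Phi_1$ is a strict contraction.

Let $p=p'$ and $\|\rho\|_\tr=1$. By (\ref{E:d2}), there is $\tau\in[t,2t]$ such that $\|F\Phi_\tau\rho\|^2+\EE(\Phi_\tau\rho)\le Ct^{-1}\|\Phi_t\rho\|^2$. By (\ref{E:cg}), $\|\Pi_\delta\Phi_\tau\rho\|\le C\delta^{n/2}$. Lemma \ref{L:nash} with $\delta=Rt^{-1/2}$ gives
$$
\|\Phi_{2t}\rho\|\le\|\Phi_\tau\rho\|\le\big(CR^{-1}+\e+CC_\e t^{-1/2}\big)\|\Phi_t\rho\|+CR^{n/2}t^{-n/4}.
$$
Choose $R$, $\e$ and $t_0$ so that the bracket is at most $2^{-1-n/4}$ for $t\ge t_0$. Then $f(t)=t^{n/4}\|\Phi_t\rho\|$ satisfies $f(2t)\le\frac12f(t)+C$ for $t\ge t_0$, and $f\le(2t_0)^{n/4}$ on $(0,2t_0]$. Hence $f\le C$. The last estimate follows from $\lag\Phi_t\rho,\sigma\rag=\lag\Phi_{t/2}\rho,\Phi^*_{t/2}\sigma\rag$.
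\end{proof}

\subsection{Diffusion of momentum}

In this subsection $p=p'$. During a time $h^{-2}$ the noise changes the momentum by an amount of order $h^{-1}$, while the obvious bound for the effect of the force $\nabla V$ is $h^{-2}$. The next lemma is used to show that this force is nevertheless negligible. Its proof combines Friedrichs' similarity method \cite{F} with a grouping of resonant frequencies, an idea used by Bourgain in \cite{B}.

\begin{lemma}\label{L:cor}
Let $a\in C_c^\infty(\R^d)$ be $G$-invariant and let $\e>0$. For all small $h$ there is a finite rank operator $A_h$ on $L^2(\T^d)$ such that
$$
\|A_h\|_\tr\le Ch^{-d},\qquad\|A_h-a^h\|\le\e h^{1-d/2},\qquad\|[H_1,A_h]\|_\tr\le\e h^{2-d},
$$
where $C$ does not depend on $\e$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\omega(q)=\prod_i(1+|q_i|)^{-\nu}$, with $\nu=2$ for the cube and $\nu=3$ for the torus. Integration by parts gives $|\hat V(q)|\le C\omega(q)$. Since $\omega$ is summable and $\omega*\omega\le C\omega$, the norm $|Y|_\omega=\sup_{k,l}|\hat Y(k,l)|/\omega(k-l)$ satisfies $|YY'|_\omega\le C|Y|_\omega|Y'|_\omega$ and $\|Y\|_\op\le C|Y|_\omega$.

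Call a pair $(k,l)$ \emph{resonant} if $\big||k|^2-|l|^2\big|\le N$. Let $Y^\flat$ be obtained from $Y$ by keeping only the resonant entries. Let $JY$ have the entries $\hat Y(k,l)/(|l|^2-|k|^2)$ at non-resonant pairs, and zero elsewhere. Then $[-\Delta,JY]=Y^\flat-Y$ and $|JY|_\omega\le|Y|_\omega/N$. For large $N$, the contraction principle gives a solution of
$$
Y=V+V\,JY-(JY)Y^\flat,\qquad|Y|_\omega\le2|V|_\omega.
$$
With $\Theta=JY$, this equation reads $H_1(1+\Theta)=(1+\Theta)(-\Delta+Y^\flat)$. We may assume $\|\Theta\|_\op\le1/2$. For a finitely supported multiplier $\tilde a$, the operator $A_h=(1+\Theta)\tilde a(1+\Theta)^{-1}$ satisfies
\begin{align*}
[H_1,A_h]&=(1+\Theta)[Y^\flat,\tilde a](1+\Theta)^{-1},\\
A_h-a^h&=\big((1+\Theta)(\tilde a-a^h)+[\Theta,a^h]\big)(1+\Theta)^{-1}.
\end{align*}
We also have $\|[\Theta,a^h]\|^2\le CN^{-2}h^{2-d}\sum_q|q|^2\omega(q)^2$, and the series converges. Fix $N$ so large that $\|[\Theta,a^h]\|\le\frac\e4h^{1-d/2}$.

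\medskip\noindent\textbf{Step 2.} Let $M\ge N$. For each line $L$ spanned by a non-zero integer vector of length at most $M$, let $\pi_L$ be the orthogonal projection onto $L$, and let $D_L=\{k\in\Z^d:|\pi_Lk|\le M\}$. Define $\tilde a(k)=a(h(k-\pi_Lk))$ if $k$ lies in exactly one of the sets $D_L$, and $\tilde a(k)=a(hk)$ otherwise. The function $\tilde a$ is $G$-invariant. It differs from $a(hk)$ by at most $CMh$, and only at $O_M(h^{1-d})$ points. Thus $\|\tilde a-a^h\|=O_M(h^{3/2-d/2})$, and the first two estimates of the lemma hold for small $h$.

\medskip\noindent\textbf{Step 3.} Bounding the trace norm by the sum of the moduli of the entries, we get
$$
\|[Y^\flat,\tilde a]\|_\tr\le C\sum_{q\ne0}\omega(q)s_h(q),\qquad s_h(q)=\sum_{l:\ |2q\cdot l+|q|^2|\le N}|\tilde a(l+q)-\tilde a(l)|.
$$
We claim that, for small $h$, the number of non-zero terms in $s_h(q)$ is at most
\begin{equation}\label{E:count}
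C_Nh^{1-d}\big(h+\lambda(q)/|q|\big),\quad\text{where }\sum_q\omega(q)\lambda(q)<\infty.
\end{equation}
Indeed, for a non-zero term, $l$ lies in one of two balls of radius $C/h$, and $q\cdot l$ takes at most $N+1$ values. Let $q_i$ be a coordinate of $q$ of largest modulus.

If $q$ has another non-zero coordinate $q_j$, put $\lambda(q)=\gcd(q_i,q_j)$. Once $q\cdot l$ and the other $d-2$ coordinates of $l$ are fixed, $l_j$ is determined modulo $|q_i|/\lambda(q)$, and it determines $l_i$. This gives the count. Summability follows from $\sum_{q_i,q_j\ne0}\gcd(q_i,q_j)\,q_i^{-2}q_j^{-2}\le C\sum_{r\ge1}r^{-3}$.

If $q$ lies on a coordinate axis, the count holds with $\lambda(q)=|q|$, which is enough for the torus. For the cube and $|q|>N$, resonance forces $2l_i+q_i=0$. Then $l+q$ is a reflection of $l$, all terms vanish, and we take $\lambda(q)=0$. This proves (\ref{E:count}).

Each term of $s_h(q)$ is at most $C_M\min(1,h|q|)$, so
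\begin{equation}\label{E:dom}
h^{d-2}s_h(q)\le C_{M,N}(1+\lambda(q)).
\end{equation}
Now fix $q$. The terms for which $l$ or $l+q$ belongs to some $D_L$ with $q\notin L$ number $O(h^{2-d})$, so they contribute $O(h^{3-d})$. Consider the other terms. By resonance, the projections of $l$ and $l+q$ onto $\R q$ have length at most $(N+|q|)/2$. If $|q|\le M$, both points lie in $D_{\R q}$, and $\tilde a(l+q)=\tilde a(l)$. If $|q|>M$, the term is at most $Ch|q|$, with $C$ independent of $M$. By (\ref{E:count}), (\ref{E:dom}) and Fatou's lemma,
$$
\limsup_{h\to0}h^{d-2}\|[Y^\flat,\tilde a]\|_\tr\le C_N\sum_{|q|>M}\omega(q)\lambda(q).
$$
It remains to take $M$ large.
\end{proof}

We keep the notation $\gamma_s$ for the Gaussian density on $\R^n$ with covariance $s\Sigma_p$, which is the $p$-th tensor power of the previous one. Consider a family of kernels $\sigma_h=P_D^{\otimes p}\sigma_hP_D^{\otimes p}$ which is bounded in trace norm, and put
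$$
\rho_h(s)=\Phi_{s/h^2}\sigma_h,\qquad\mu_h(s,a)=\Tr\big(a^h\rho_h(s)\big).
$$
The $\mu_h(s,\cdot)$ are $G^p$-invariant complex measures on $\R^n$ of bounded total variation. Let $0<s_0<s_1$. By Proposition \ref{P:dec} and (\ref{E:d2}), for $s\ge s_0$,
\begin{equation}\label{E:apr}
\|\rho_h(s)\|^2+\|\rho_h(s)\|_\op\le Ch^n,\qquad\int_{s_0}^\infty\big(\|F\rho_h\|^2+\EE(\rho_h)\big)\dd s\le Ch^{n+2}.
\end{equation}
Lemma \ref{L:nash} then gives, as $h\to0$ and uniformly in $\delta>0$,
\begin{equation}\label{E:loc}
h^{-n}\int_{s_0}^{s_1}\|\rho_h-\Pi_\delta\rho_h\|^2\dd s\le Ch^2\delta^{-2}+o(1).
\end{equation}
If $\|\sigma_h\|_\op\le Ch^n$, then (\ref{E:apr}) and (\ref{E:loc}) also hold for $s_0=0$, because $\|\sigma_h\|^2\le\|\sigma_h\|_\op\|\sigma_h\|_\tr$ and $\Phi_t$ is a contraction in all three norms.

\begin{proposition}\label{P:heat}
For any continuous function $a$ on $\R^n$ vanishing at infinity and any $0<s_0<s_1$,
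$$
\mu_h(s_1,a)-\mu_h(s_0,\gamma_{s_1-s_0}*a)\to0\quad\text{as }h\to0.
$$
If $\|\sigma_h\|_\op\le Ch^n$, one may take $s_0=0$. The same is true with $\Phi^*$ in place of $\Phi$.
\end{proposition}

\begin{proof}
The last assertion follows from the others by complex conjugation. Let $\aA=\frac12\nabla\cdot\Sigma_p\nabla$, and for $s\in[s_0,s_1]$ set
$$
r_h(s,a)=\mu_h(s_1,a)-\mu_h(s,a)-\int_s^{s_1}\mu_h(\tau,\aA a)\dd\tau.
$$
It is enough to show that $r_h(s,a)\to0$ for all Schwartz functions $a$. Indeed, if $a_s=\gamma_{s_1-s}*a$, then
$$
\mu_h(s_1,a)-\mu_h(s_0,a_{s_0})=r_h(s_0,a_{s_0})+\int_{s_0}^{s_1}r_h(s,\partial_sa_s)\dd s,
$$
and we conclude by dominated convergence and density. Since $|r_h(s,a)|\le C\|a\|_{C^2}$, and since $\mu_h$ and $\aA$ are $G^p$-invariant, we may assume that $a$ is a tensor product of $p$ real $G$-invariant functions in $C_c^\infty(\R^d)$.

Let $A$ be the tensor product of the operators given by Lemma \ref{L:cor}. Then $\|A-a^h\|\le C\e h^{1-n/2}$ and $\|[H_p,A]\|_\tr\le C\e h^{2-n}$. Equation (\ref{E:mom}) gives
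$$
\lag\rho_h(s_1)-\rho_h(s),A\rag=h^{-2}\int_s^{s_1}\Big(\lag\rho_h,i[H_p,A]\rag-\tfrac12\lag F^2\rho_h,A\rag\Big)\dd\tau.
$$
By (\ref{E:apr}), the commutator contributes $O(\e)$, and replacing $A$ by $a^h$ in the other terms costs $O(\e)$. As $\e$ is arbitrary,
$$
\mu_h(s_1,a)-\mu_h(s,a)=-\frac1{2h^2}\int_s^{s_1}\lag\rho_h,F^2a^h\rag\dd\tau+o(1).
$$

By the Poisson formula, the kernel $K_h(x-y)$ of $a^h$ satisfies $|K_h(u)|\le C_Nh^{-n}(1+|u|/h)^{-N}$ for every $N$. Also $F^2\le C|x-y|^2$. Hence $\|F^2a^h\|\le C\||u|^2K_h\|\le Ch^{2-n/2}$. Take $\delta=\sqrt h$; outside $\{|u|\le\delta\}$, $K_h$ is smaller than any power of $h$. By (\ref{E:loc}), we may replace $\rho_h$ by $\Pi_\delta\rho_h$ with an error $o(1)$. By (\ref{E:over}), the terms with $g\ne{\rm id}$ contribute $O(\delta)$. Up to $o(1)$, the integrand coming from $g={\rm id}$ is
\begin{multline*}
-\frac1{2h^2}\int W\,c_{\rm id}[\rho_h]\,\overline{K_h}\dd u\\
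=\sum_k\hat\rho_h(k,k)\sum_q|\hat Q_p(q)|^2\,\frac{a(hk+hq)+a(hk-hq)-2a(hk)}{2h^2}.
\end{multline*}
Since $\sum_q|q|^2|\hat Q_p(q)|^2<\infty$, the inner sum is $(\aA a)(hk)+o(1)$ uniformly in $k$. Thus $r_h(s,a)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}

From now on $t=h^{-2}$. For later use, we compute the moments against test functions which may depend on $t$. Put $\tilde\UU_\tau\phi=\overline{\UU_\tau\bar\phi}$ and
$$
\eta_{\e,h}(\phi)=\big(\E\,\|\gamma_1^h\,\tilde\UU_{\e t}\phi-\tilde\UU_{\e t}\,\gamma_1^h\phi\|^2\big)^{1/2}.
$$

\begin{proposition}\label{P:wick}
Fix $z_j,z_j'\in L^2(D)$, let $\phi_j,\phi_j'$ range over a bounded subset of $L^2(D)$, and set
$$
m_h=h^{-d(p+p')/2}\,\E\prod_{j=1}^p\lag\UU_tz_j,\phi_j\rag\prod_{j=1}^{p'}\overline{\lag\UU_tz'_j,\phi'_j\rag}.
$$
If $p\ne p'$, then $m_h=o(1)$ as $h\to0$. If $p=p'$, then for every $\e\in(0,1/4)$,
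$$
\Big|m_h-\sum_\pi\prod_{j=1}^p|G|\,\lag z_j,z'_{\pi(j)}\rag\lag\gamma_1^h\phi'_{\pi(j)},\phi_j\rag\Big|\le C\e+C\sum_{j=1}^p\eta_{\e,h}(\phi_j')+o(1),
$$
where $\pi$ runs over the permutations of $\{1,\dots,p\}$ and $C$ does not depend on $\e$. The terms $o(1)$ are uniform in $\phi_j,\phi_j'$.
\end{proposition}

\begin{proof}
Let $\rho=\bigotimes z_j\otimes\bigotimes\overline{z'_j}$ and $\sigma=\bigotimes\phi_j\otimes\bigotimes\overline{\phi'_j}$. Then $m_h=h^{-(n+n')/2}\lag\Phi_t\rho,\sigma\rag$, and the case $p\ne p'$ follows from Proposition \ref{P:dec}. Let $p=p'$ and $\rho_h(s)=\Phi_{st}\rho$. To obtain uniformity, we let $\sigma$ depend on $h$ in an arbitrary way.

\medskip\noindent\textbf{Step 1.} For $s>0$ and any bounded continuous function $a$,
\begin{equation}\label{E:clt}
\Tr\big(a^h\rho_h(s)\big)\to\Tr\rho\int_{\R^n}a\gamma_s\dd\xi.
\end{equation}
By (\ref{E:tight}), the total variation of the measure on the left outside the ball of radius $R$ is at most $C/R+o(1)$. So it suffices to consider a tensor product $a$ of Schwartz functions. Then $b=\gamma_{s-s_0}*a$ is a product $\bigotimes b_j$, and (\ref{E:tight}) gives
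$$
\Tr\big(b^h\rho_h(s_0)\big)=\E\prod_j\lag b_j^h\,\UU_{s_0t}z_j,\UU_{s_0t}z_j'\rag=b(0)\Tr\rho+O(\sqrt{s_0})+o(1).
$$
We apply Proposition \ref{P:heat} and let $s_0\to0$ to get (\ref{E:clt}).

\medskip\noindent\textbf{Step 2.} For $g\in\Gamma$, right multiplication by $T_g^{-1}$ commutes with $\Phi_\tau$ and $\Phi^*_\tau$. The kernel $\rho T_g^{-1}$ is obtained from $\rho$ by permuting the $z_j'$ and possibly changing the sign. Let $\alpha_g=\Tr(\rho T_g^{-1})$. Applying (\ref{E:clt}) to $\rho T_g^{-1}$ and $a(\xi)=e^{i\xi\cdot v}$, we find
$$
c_g[\rho_h(s)](hv)\to\alpha_g\,e^{-s\,v\cdot\Sigma_pv/2},\qquad v\in\R^n,
$$
and the convergence is bounded by (\ref{E:cg}). By the Poisson formula, the kernel of $h^n\gamma_s^hT_g$ is the periodization of $e^{-s\,u\cdot\Sigma_pu/2h^2}$, evaluated at $u=x-gy$. We use dominated convergence for $|u|\le Rh$, apply (\ref{E:loc}) with $\delta=Rh$, and let $R\to\infty$. This gives the local limit theorem
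\begin{equation}\label{E:llt}
h^{-n}\int_{1/3}^{2/3}\Big\|\rho_h(s)-h^n\sum_{g\in\Gamma}\alpha_g\gamma_s^hT_g\Big\|^2\dd s\to0.
\end{equation}

\medskip\noindent\textbf{Step 3.} For $s\in[1/3,2/3]$ we have $m_h=h^{-n}\lag\rho_h(s),\Phi^*_{(1-s)t}\sigma\rag$, and $\|\Phi^*_{(1-s)t}\sigma\|\le Ch^{n/2}$ by Proposition \ref{P:dec}. We average in $s$, use (\ref{E:llt}), and then apply Proposition \ref{P:heat} to $\Phi^*$ between the times $\e$ and $1-s$:
\begin{align*}
m_h&=3\sum_g\alpha_g\int_{1/3}^{2/3}\lag\gamma_s^h,\Phi^*_{(1-s)t}(\sigma T_g^{-1})\rag\dd s+o(1)\\
&=\sum_g\alpha_g\lag\gamma_{1-\e}^h,\Phi^*_{\e t}(\sigma T_g^{-1})\rag+o(1).
\end{align*}
Replacing $\gamma_{1-\e}$ by $\gamma_1$ costs $O(\e)$. An element $g$ produces the same sign and the same permutation in $\rho$ and in $\sigma$, and each permutation occurs $|G|^p$ times. Therefore
$$
m_h=|G|^p\sum_\pi\E\prod_j\lag z_j,z'_{\pi(j)}\rag\lag\gamma_1^h\,\tilde\UU_{\e t}\phi'_{\pi(j)},\tilde\UU_{\e t}\phi_j\rag+O(\e)+o(1).
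$$
Interchanging $\gamma_1^h$ and $\tilde\UU_{\e t}$ costs at most $C\sum_j\eta_{\e,h}(\phi_j')$. Since $\tilde\UU_{\e t}$ preserves scalar products, the proposition follows.
\end{proof}

We can now finish the proof of Theorem \ref{T:main}. For a fixed $\phi\in L^2(D)$ we have $\gamma_1^h\phi\to\gamma_1(0)\phi$, so (\ref{E:tight}) gives $\limsup_h\eta_{\e,h}(\phi)\le C\sqrt\e$. Hence, for fixed test functions, $m_h\to0$ if $p\ne p'$, and
$$
m_h\to\varkappa^p\sum_\pi\prod_j\lag z_j,z'_{\pi(j)}\rag\lag\phi'_{\pi(j)},\phi_j\rag\quad\text{if }p=p'.
$$
Choose the initial states, with repetitions, from the given orthonormal family. By Wick's formula, these limits are the joint moments of the variables $\sqrt\varkappa\,\lag\zeta_i,\phi\rag$. A Gaussian law is determined by its moments, so the finite-dimensional distributions converge. Finally, Proposition \ref{P:dec} with $p=p'=1$ gives $t^{d/2}\,\E|\lag\UU_tz_i,e_k\rag|^2\le C$ for all $k$. Thus $\E\|t^{d/4}\UU_tz_i\|^2_{-s'}\le C$ for $d/2<s'<s$, and the laws are tight in $H^{-s}$. \qed

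\subsection{Genericity and necessity of Condition \ref{C:Q}}

\begin{example}
On the interval $(0,\pi)$, Condition \ref{C:Q} holds for $Q(x)=x$. On the cube it holds for $Q(x)=\exp(x_1+2x_2+\dots+d\,x_d)$. In both cases the extension attains its minimum only at $0$, so any symmetry is a signed permutation of the coordinates, and the permutation is clearly trivial. In the second case all mixed derivatives are non-zero, which gives (ii).
\end{example}

\begin{lemma}
Condition \ref{C:Q} holds on an open dense subset of $C^\infty(\overline D,\R)$.
\end{lemma}

\begin{proof}
Let ${\bf e}_1,\dots,{\bf e}_d$ be the standard basis of $\Z^d$. Require that the numbers $|\hat Q({\bf e}_i)|$ be non-zero and distinct, and that $\hat Q({\bf e}_i+{\bf e}_{i+1})\ne0$ for $i<d$. On the torus, require also that $\hat Q({\bf e}_i)^2\overline{\hat Q(2{\bf e}_i)}\notin\R$ for all $i$. These conditions define an open dense set, and the second one implies (ii).

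If an isometry $x\mapsto Bx+v$ preserves $Q$, then $\hat Q(B^Tq)=e^{iq\cdot v}\hat Q(q)$ for all $q$. By the first condition, $B$ is diagonal. On the torus, the third condition excludes $B_{ii}=-1$. On the cube, we compose with an element of $G$. In both cases we are reduced to $B=1$, and then $v=0$ because $\hat Q({\bf e}_i)\ne0$.
\end{proof}

\begin{lemma}
Let $V=0$. If the conclusion of Theorem \ref{T:main} holds with some $\varkappa>0$, then Condition \ref{C:Q} is satisfied.
\end{lemma}

\begin{proof}
If (ii) fails, a product state $z_0=z'(x')z''(x'')$ remains a product. For orthonormal pairs $\phi_1',\phi_2'$ and $\phi_1'',\phi_2''$, the matrix $(\lag\UU_tz_0,\phi_i'\otimes\phi_j''\rag)$ is then singular for all $t$. For white noise this matrix is almost surely invertible.

If an isometry $g\notin G$ preserves $Q$, then $K=P_DT_gP_D$ commutes with $\UU_t$. The operator $K$ is a combination of the $T_{g'}$ with $g'\in GgG$. The coefficient of $T_g$ is positive, since $g_1gg_2=g$ implies $\det g_1\det g_2=1$. Distinct isometries give linearly independent operators, so $K$ is not a multiple of $P_D$. Hence there are orthonormal $z_1,z_2\in L^2(D)$ with $Kz_1=\alpha z_1+\alpha'z_2$ and $\alpha'\neq0$. The identity $\alpha'\lag\UU_tz_2,\phi\rag=\lag\UU_tz_1,(K^*-\bar\alpha)\phi\rag$ contradicts the independence of the limits.
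\end{proof}

\section{Applications}\label{S:app}

In this section Condition \ref{C:Q} holds, $z_0\in S$, and $z(t)=\UU_tz_0$ is regarded as a function on $\T^d$. As before, $h=t^{-1/2}$.

\subsection{Gaussian random waves}

Let $\ZZ$ be the centered circular complex Gaussian field on $\R^d$ with
$$
\E\,\ZZ(y)\overline{\ZZ(y')}=e^{-(y-y')\cdot\Sigma(y-y')/2}.
$$
The next theorem says that a single realization of $z(t)$, magnified around a uniformly chosen point, is distributed approximately as $\ZZ$. This way of formulating the random wave property is the one used in \cite{IR,IV}.

\begin{theorem}\label{T:wave}
For any $y_1,\dots,y_N\in\R^d$ and any bounded continuous function $\Psi:\C^N\to\R$,
$$
\int_D\Psi\big(z(t,x+hy_1),\dots,z(t,x+hy_N)\big)\dd x\to\E\,\Psi\big(\ZZ(y_1),\dots,\ZZ(y_N)\big)
$$
in probability as $t\to\infty$. Moreover,
\begin{equation}\label{E:equi}
\int_D\big|\,\E|z(t,x)|^2-1\big|\dd x\to0.
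\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $b(\xi)=b_0(\xi/R)$, where $b_0\in C_c^\infty(\R^d)$ is radial, $0\le b_0\le1$ and $b_0(0)=1$. By (\ref{E:tight}),
\begin{equation}\label{E:cut}
\limsup_{t\to\infty}\E\|z(t)-b^hz(t)\|^2\le CR^{-2}.
\end{equation}
The functions $\phi_x=h^{d/2}P_D\sum_kb(hk)e^{-ik\cdot x}e_k$ are bounded in $L^2(D)$, and $(b^hz(t))(x)=h^{-d/2}\lag z(t),\phi_x\rag$. The operator
$$
\sigma_h=\int_{\T^d}\phi_x\otimes\overline{\phi_x}\dd x=h^d(b^2)^hP_D
$$
has bounded trace norm and operator norm at most $h^d$. Write $a=\gamma_1$. Expanding the square and using Proposition \ref{P:heat} with $s_0=0$, we obtain
\begin{align*}
\int_{\T^d}\eta_{\e,h}(\phi_x)^2\dd x
&=\Tr\big((a^2)^h\Phi^*_{\e t}\sigma_h\big)-2\,{\rm Re}\Tr\big(a^h\Phi^*_{\e t}(\sigma_ha^h)\big)+\Tr\big((a^2)^h\sigma_h\big)\\
&=\Tr\Big(\big(\gamma_\e*a^2-2a\,(\gamma_\e*a)+a^2\big)^h\sigma_h\Big)+o(1)\le C_R\,\e+o(1).
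\end{align*}

\medskip\noindent\textbf{Step 2.} Let $X,X'$ be uniformly distributed in $D$, independent of each other and of the noise. Apply Proposition \ref{P:wick} with test functions $\phi_x$, where $x$ is one of the $2N$ points $X+hy_i$, $X'+hy_i$. By Step 1, and since $\e$ is arbitrary, the error tends to zero in mean with respect to $(X,X')$. The covariances in the main term are
$$
|G|\,\lag\gamma_1^h\phi_{x'},\phi_x\rag=\sum_{g\in G}(\det g)\,h^d\sum_k(\gamma_1b^2)(hk)\,e^{ik\cdot(x-gx')}.
$$
They are bounded. By the Poisson formula, for almost all $(X,X')$ they tend to zero if $x$ and $x'$ have different base points. If the base points agree and $x-x'=h(y_i-y_j)$, they tend to $\int\gamma_1b^2e^{i\xi\cdot(y_i-y_j)}\dd\xi$. By the method of moments, the vectors $(b^hz(t,X+hy_i))_i$ and $(b^hz(t,X'+hy_i))_i$ converge jointly in law to two independent circular Gaussian vectors with this covariance.

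Letting $R\to\infty$ and using (\ref{E:cut}), we see that the corresponding vectors for $z(t)$ converge to two independent copies of $(\ZZ(y_i))_i$. Hence the mean of the integral in the theorem tends to the required limit, and its variance tends to zero. The case $p=p'=1$ of the same computation shows that $\E|b^hz(t,x)|^2\to\int\gamma_1b^2\dd\xi$ in $L^1(D)$. With (\ref{E:cut}), this gives (\ref{E:equi}).
\end{proof}

\subsection{Growth of Sobolev norms}

Our last result gives the rate of growth together with the constant.

\begin{theorem}
Let $z_0\in S\cap H^1$ and $0<s\le1$. Then
$$
\E\,\Big|\,t^{-s}\|z(t)\|_s^2-\int_{\R^d}|\xi|^{2s}\gamma_1(\xi)\dd\xi\,\Big|\to0\quad\text{as }t\to\infty.
$$
In particular, $t^{-1}\|\nabla z(t)\|^2\to\int_D|\nabla Q|^2\dd x$ in mean. If $D=\T^d$ and $z_0$ is smooth, the result holds for every $s>0$.
\end{theorem}

\begin{proof}
Consider the random probability measure $\nu_t=\sum_k|\hat z(t,k)|^2\delta_{hk}$ on $\R^d$. We have
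$$
t^{-s}\|z(t)\|_s^2=\int(h^2+|\xi|^2)^s\,\nu_t({\rm d}\xi).
$$
Let $a$ be real, bounded and continuous. By (\ref{E:clt}) with $p=1$ and $p=2$, the first two moments of $\int a\dd\nu_t$ tend to $\int a\gamma_1\dd\xi$ and to its square. Thus $\int a\dd\nu_t\to\int a\gamma_1\dd\xi$ in mean square. It remains to check that
\begin{equation}\label{E:ui}
\lim_{R\to\infty}\limsup_{t\to\infty}\E\int_{|\xi|>R}|\xi|^{2s}\,\nu_t({\rm d}\xi)=0.
\end{equation}
By (\ref{E:en}) and (\ref{E:equi}),
$$
\E\int|\xi|^2\,\nu_t({\rm d}\xi)=t^{-1}\E\|\nabla z(t)\|^2\to\int_D|\nabla Q|^2\dd x=\int|\xi|^2\gamma_1\dd\xi.
$$
So the measures $\E\,\nu_t$ converge weakly together with their second moments. This implies (\ref{E:ui}) for $s\le1$.

On the torus, let $\tilde H=H_1+C\ge1$. For an integer $N\ge1$, the operator $[Q,[Q,\tilde H^N]]$ is differential of order at most $2N-2$. For smooth $z_0$, It\^o's formula gives
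$$
\frac{\rm d}{{\rm d}t}\E\lag\tilde H^Nz,z\rag=-\tfrac12\,\E\lag[Q,[Q,\tilde H^N]]z,z\rag\le C\,\E\|z\|_{N-1}^2.
$$
By induction, $\E\|z(t)\|_N^2\le C_N(1+t)^N$. Taking $N>s$, we obtain (\ref{E:ui}).
\end{proof}

\end{document}
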